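\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\tI}{\widetilde{I}}

\title{The optimal power of few in majority dynamics\\ on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

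\begin{document}
\maketitle

\begin{abstract}
In majority dynamics, the vertices of a graph are colored Red or Blue, and every day all of them switch to the color that is more common among their neighbors. A color \emph{wins} if it eventually occupies the whole graph.

Let the graph be $G(n,p)$, put $d=pn$, and let Red start with $n/2+\Delta$ vertices. Kim and Tran (2025) showed that Red wins with high probability if $\Delta\gg nd^{-3/2}\log n$ and $\log^2n\ll d\ll n^{1/2}\log^{1/4}n$. Goel and Sah (2026) showed that an advantage of order $\sqrt n$ suffices if $d\ge n^{c}$ for a constant $c>0$.

For $p=o(1)$ and $d\ge n^{4/\log\log n}$, we prove that from every initial coloring, the side that leads after one day wins with high probability, and that Red wins with probability $\Phi(\Delta\sqrt{8p/\pi})+o(1)$. In this range, this proves the conjecture of Tran and Vu that the optimal advantage has order $p^{-1/2}$, with the exact constant. It also proves the conjecture of Benjamini, Chan, O'Donnell, Tamuz and Tan for a range of subpolynomial degrees. For all smaller $d\ge(1+\lambda)\log n$, the same conclusions hold if $\Delta\ge nd^{-\frac16\log\log d}$.
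\end{abstract}

\section{Introduction}

\subsection{Majority Dynamics}

Picture a town divided between two candidates. Each evening the residents talk to their friends, and each morning they back the candidate whom most of those friends preferred. One would like to know whether the town ends up agreeing, and how small a head start decides the outcome. The following process on the friendship graph models this situation.

\begin{definition}[Majority Dynamics]
Let $G=(V,E)$ be a simple graph and $\ell_0:V\to\{\pm1\}$ a coloring, where $+1$ means Red and $-1$ means Blue. \textbf{Majority dynamics} is the sequence of colorings
\[
\ell_{t+1}(v)=\operatorname{sign}\Bigl(\sum_{u\in N(v)}\ell_t(u)+\tfrac12\ell_t(v)\Bigr),\qquad t\ge0,
\]
where $N(v)$ is the neighborhood of $v$. The last term makes a tied vertex keep its color.
\end{definition}

We write $R_t$ and $B_t$ for the two camps on day $t$, and $M_t:=|R_t|-|B_t|$ for the lead of Red. Red \textbf{wins} if $R_t=V$ for some $t$, and likewise for Blue. In either case the process reaches \textbf{unanimity}. The process is monotone: enlarging $R_0$ can only enlarge each $R_t$.

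\subsection{Main models and questions}

Throughout, $G\sim G(n,p)$ and $d:=pn$. Since an isolated vertex never changes color, we work above the connectivity threshold: $d\ge(1+\lambda)\log n$ for a constant $\lambda>0$.

In the \textbf{fixed advantage scheme}, $\ell_0$ is fixed before $G$ is drawn and $|R_0|=n/2+\Delta$.

\begin{question}\label{qn:few}
What is the least advantage $\Delta_{\min}(n,p,\eps)$ with which Red wins with probability at least $1-\eps$?
\end{question}

Tran and Vu \cite{TVdense} found that a bounded advantage is enough when $p$ is constant, and called this the ``power of few''. In \cite{TVsparse} they conjectured that the answer in general has order $p^{-1/2}$.

In the \textbf{random $1/2$ scheme}, the initial colors are independent fair coin flips, so the advantage typically has order $\sqrt n$.

\begin{question}\label{qn:random}
For which $p$ does the initially larger side win with high probability under the random $1/2$ scheme?
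\end{question}

Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured that all but an arbitrarily small fraction of the vertices eventually agree whenever $d\to\infty$.

\subsection{Current progress and new results}

For Question \ref{qn:few}, Tran and Vu \cite{TVsparse} proved that $\max\{C_\eps p^{-1/2},10/p\}$ suffices. Berkowitz and Devlin \cite{BD} proved a central limit theorem for $|R_1|$. Sah and Sawhney \cite{SS} determined the winning probability asymptotically when $p$ and $1-p$ are at least $\log^{-1/16}n$, which settles the question for dense graphs. By following the process for two days, Kim and Tran \cite{KT} proved that
\begin{equation}\label{eq:KT}
\Delta\ge C_\eps\, p^{-3/2}n^{-1/2}\log n=C_\eps\, nd^{-3/2}\log n
\end{equation}
suffices for $C\log^2n\le d\le n^{1/2}\log^{1/4}n$. Jaffe \cite{Jaffe}, also with two days, obtained the sufficient condition
\begin{equation}\label{eq:Jaffe}
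\Delta\ge\max\Bigl\{p^{-1/2}\exp\bigl(C_\eps\sqrt{\log(1/p)}\bigr),\ C_\eps\, nd^{-3/2}\Bigr\}.
\end{equation}

For Question \ref{qn:random}, the sufficient density was lowered from $p\gg n^{-1/2}$ \cite{FKM} to $p\gg n^{-3/5}\log n$ \cite{CKLT}, and then to $p\gg n^{-2/3}\log^{2/3}n$ \cite{KT} and $p\gg n^{-2/3}$ \cite{Jaffe}. The strongest result is due to Goel and Sah \cite{GS}: for every fixed $c>0$, Red wins with high probability if $d\ge n^c$ and $\Delta\ge c\sqrt n$. They point out that smaller advantages and subpolynomial degrees both lie outside their theorem. Our main result treats both. Logarithms are natural, and $\Phi$ is the standard Gaussian distribution function.

\begin{theorem}\label{thm:main}
Fix $\lambda>0$. Let $p=o(1)$ and $d=pn\ge(1+\lambda)\log n$. Run majority dynamics on $G(n,p)$ from a fixed coloring with $|R_0|=n/2+\Delta$, where $\Delta\ge0$ and
\begin{equation}\label{eq:hyp}
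\Delta+p^{-1/2}\ \ge\ n\,d^{-\frac16\log\log d}.
\end{equation}
Then, with probability $1-o(1)$, one side is larger on day $1$ and that side wins within $O(\log_dn)$ days. Moreover,
\[
\Pr(\text{Red wins})=\Phi\Bigl(\Delta\sqrt{8p/\pi}\Bigr)+o(1).
\]
If $d\ge n^{4/\log\log n}$ and $n$ is large, then \eqref{eq:hyp} holds for every $\Delta\ge0$.
\end{theorem}

For the last sentence, note that \eqref{eq:hyp} with $\Delta=0$ reads $(\frac13\log\log d-1)\log d\ge\log n$, and that $\log\log d=(1-o(1))\log\log n$ in the stated range. In particular, even an exactly balanced coloring leads to unanimity there.

\begin{corollary}\label{cor:few}
Fix $\eps\in(0,1/2)$ and let $p=o(1)$. If $d\ge n^{4/\log\log n}$, then
\[
\Delta_{\min}(n,p,\eps)=\bigl(\Phi^{-1}(1-\eps)+o(1)\bigr)\sqrt{\frac{\pi}{8p}}.
\]
For all $d\ge(1+\lambda)\log n$ and large $n$, Red wins with probability at least $1-\eps$ provided that
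\[
\Delta\ge\max\bigl\{C_\eps\,p^{-1/2},\ nd^{-\frac16\log\log d}\bigr\}.
\]
\end{corollary}

\begin{proof}
Both statements follow from the formula in Theorem \ref{thm:main}, since consecutive values of $\Delta$ differ by $1=o(p^{-1/2})$.
\end{proof}

Thus the exponent $3/2$ in \eqref{eq:KT} and \eqref{eq:Jaffe} is replaced by one that tends to infinity, and the exponential factor in \eqref{eq:Jaffe} disappears. The new bound is of smaller order than \eqref{eq:KT} throughout the range of \cite{KT}. The assumption $p=o(1)$ only excludes dense graphs, which are treated in \cite{TVdense,SS,FKM}.

\begin{corollary}\label{cor:random}
Let $p=o(1)$ and $d\ge n^{4/\log\log n}$. Under the random $1/2$ scheme, the initially larger side wins within $O(\log_dn)$ days with probability $1-o(1)$.
\end{corollary}

\begin{proof}
By the central limit theorem, the larger side has advantage $\Delta\ge\sqrt n\,d^{-1/4}$ with probability $1-o(1)$. Condition on such a coloring. Then $\Delta\sqrt p\ge d^{1/4}\to\infty$, and Theorem \ref{thm:main} applies.
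\end{proof}

\subsection{A many-day approach and its limits}

The lead is expected to grow by a factor of about $\sqrt d$ per day (the \emph{slow expansion}) until it exceeds $n/\sqrt d$. From then on, expansion properties of $G$ force unanimity (the \emph{landslide}). Smaller advantages therefore require control of more days.

Two earlier works follow an arbitrary fixed number of days. Kanoria and Montanari \cite{KM} developed the \emph{dynamic cavity method} on the infinite $k$-regular tree, and showed that a bias $k^{-B}$ leads to consensus for every fixed $B$ and large $k$. We take from them the device of an external input at a vertex and the resulting exact recursion on a tree. Goel and Sah \cite{GS} work on $G(n,p)$, using asymptotic enumeration of graphs by degree sequence. Like both papers, we sort vertices by their color histories and linearize around a color-symmetric process. The sign pattern in \eqref{eq:induct} and the one-sided treatment of the last day also have counterparts in \cite{GS}.

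There are two new ingredients. First, we show that the tree recursion holds on $G(n,p)$ with an error smaller than the amplified noise of day $1$, even when the relevant neighborhoods are far from being trees. The proof counts the paths along which a perturbation can travel, and uses no enumeration. Second, we give an explicit lower bound for the amplification on each day, which lets the number of days grow with $n$.

This lower bound is doubly exponentially small in the number of days, and that is the source of $\log\log d$ in \eqref{eq:hyp}. We do not settle either conjecture for substantially smaller degrees, such as polylogarithmic ones.

Section \ref{sec:main} derives Theorem \ref{thm:main} from three technical lemmas, which are proved in Section \ref{sec:tech}. Section \ref{sec:prelim} collects the standard estimates that we use.

\section{Proof of main results}\label{sec:main}

\subsection{Notation and proof sketch}

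All statements are for large $n$. Implicit constants are absolute unless stated otherwise; in particular, they do not depend on the day $t$. We write $X=Y\pm E$ for $|X-Y|\le E$, and $\vee,\wedge$ for maximum and minimum. For a signed measure, $\|\cdot\|$ is the $\ell^1$ norm.

We may assume $\Delta\le2/p$. Indeed, a larger advantage can be lowered to a value in $[1/p,2/p]$, which still satisfies \eqref{eq:hyp}. For that value $\Delta\sqrt p\to\infty$, so the theorem says that with high probability Red leads on day $1$ and wins in the stated time. Monotonicity gives the same for the original coloring.

\paragraph{Parameters.} Put
\[
\delta_t:=\frac{\Delta+p^{-1/2}}{n}\,d^{t/2},\qquad
\eta:=d^{-1/16}+\sqrt p,\qquad L:=\log\frac1\eta,\qquad K:=\exp(L^{3/4}).
\]
Here $\delta_t$ is the predicted scale of $M_t/n$, and $\eta=o(1)$ is the relative accuracy of our estimates. Note that
\begin{equation}\label{eq:delta}
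\delta_{t+1}^2\ge d^t/n\qquad\text{and}\qquad\delta_2\le3 .
\end{equation}
Let $T$ be the least integer with $\delta_{T+1}\ge\eta^{-1/10}$. Then $T\ge2$ and $\delta_T<\eta^{-1/10}\le d^{1/160}$, so $T\le\log_dn+2$.

If $T\ge3$, then $d/\sqrt n\le\delta_3\le d^{1/160}$. Hence
\begin{equation}\label{eq:sparse}
T\ge3\quad\Longrightarrow\quad d\le n^{4/7}.
\end{equation}
In that case $\eta\le2d^{-1/16}$, so $L\ge\frac1{17}\log d$, and \eqref{eq:hyp} gives $T\le\frac13\log\log d+\frac1{80}\le\frac13\log L+1$. The bound $T\le\frac13\log L+1$ also holds if $T=2$. Therefore, in all cases,
\begin{equation}\label{eq:small}
9^T=O(L^{0.74})\qquad\text{and}\qquad K^T=\eta^{-o(1)}=d^{o(1)}.
\end{equation}
So $K$ absorbs any factor $O(1)^T$, and any fixed positive power of $\eta$ beats $K^{O(T)}$.

\paragraph{Histories and inputs.} The \emph{history} of a vertex through day $t$ is the list of its colors, an element of $\Omega_t:=\{\pm1\}^{\{0,\dots,t\}}$. We write $\rr$ for the all-Red sequence of any length.

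\begin{definition}
An \emph{input} is a sequence $\theta=(\theta_0,\theta_1,\dots)$ that is either $\pm1$-valued or identically $0$. A vertex \emph{receives} $\theta$ if, for every $s$, the number $\theta_s$ is added to the sum that determines its color on day $s+1$. Let $x_t(G,v,\theta)\in\Omega_t$ be the history of $v$ in the process on $G$ in which $v$ alone receives $\theta$, and put
\[
\mu_t^\theta(\sigma):=\frac1n\bigl|\{v\in V:\ x_t(G,v,\theta)=\sigma\}\bigr|\qquad(\sigma\in\Omega_t).
\]
\end{definition}

Only $\theta_0,\dots,\theta_{t-1}$ matter here, so a history can serve as an input. The measure $\mu_t^0$ describes the original process. Subgraphs of $G$ always inherit the coloring $\ell_0$.

For $\sigma\in\Omega_{t+1}$ and an integer vector $h=(h_0,\dots,h_t)$, define
\[
f_\sigma(h):=\one\bigl\{\sigma_{s+1}(h_s+\sigma_s/2)>0\text{ for all }0\le s\le t\bigr\}.
\]
For any input $\theta$, truncated to the length of $h$, we have
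\begin{equation}\label{eq:tie}
f_\sigma(\theta+h)\ne f_\sigma(\theta+h')\quad\Longrightarrow\quad\min_s|h_s|\le\|h-h'\|_\infty+1.
\end{equation}
Given $v$ and $\sigma$, let $y_u\in\Omega_t$ be the history of $u$ in the process on $G-v$ in which \emph{all} vertices of $N(v)$ receive $\sigma$. Then
\begin{equation}\label{eq:cavity}
x_{t+1}(G,v,\theta)=\sigma\quad\Longleftrightarrow\quad\ell_0(v)=\sigma_0\ \text{ and }\ f_\sigma\Bigl(\theta+\sum_{u\in N(v)}y_u\Bigr)=1.
\end{equation}
Indeed, if $v$ follows $\sigma$ through day $s$, then the two processes agree outside $v$ through day $s$. So $v$ follows $\sigma$ on day $s+1$ exactly when the condition with index $s$ in $f_\sigma$ holds.

\paragraph{The tree.} For a probability measure $\kappa$ on $\Omega_t$, take independent $N_\tau\sim\Poi(d\kappa(\tau))$ and set
\[
H(\kappa):=\sum_{\tau\in\Omega_t}N_\tau\,\tau,\qquad\Psi_\sigma^\theta(\kappa):=\tfrac12\,\E f_\sigma\bigl(\theta+H(\kappa)\bigr).
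\]
Consider a Galton--Watson tree with $\Poi(d)$ offspring and independent uniform initial colors. Let $\nu_t^\theta$ be the law of the history of the root through day $t$ when the root receives $\theta$. Deleting the root leaves independent copies of the tree, so \eqref{eq:cavity} gives
\begin{equation}\label{eq:tree}
\nu_{t+1}^\theta(\sigma)=\Psi_\sigma^\theta(\nu_t^\sigma).
\end{equation}
This is the Poisson version of the recursion in \cite{KM}. Finally, let $e_t^\theta:=\mu_t^\theta-\nu_t^\theta$. Since $\nu_t^0$ is invariant under exchanging the colors,
\begin{equation}\label{eq:lead}
M_t=n\sum_{\sigma\in\Omega_t}\sigma_t\,e_t^0(\sigma).
\end{equation}

The plan is as follows.
\begin{itemize}
\item \emph{Slow expansion.} We show that $\mu$ nearly satisfies \eqref{eq:tree}. Subtracting gives a recursion for $e$ whose main coefficients are nonnegative. The coefficient that belongs to the all-Red history is bounded below, so the sign of $M_1$ is preserved and amplified up to day $T$.
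\item \emph{Landslide.} After day $T$, a standard spectral argument finishes the process.
\end{itemize}

\subsection{First $T$ Days}

The slow expansion is summarized by the next lemma.

\begin{lemma}\label{lem:dayT}
With probability $1-o(1)$, the leads $M_1$ and $M_T$ have the same nonzero sign and $|M_T|\ge\eta^{-1/20}\,n/\sqrt d$.
\end{lemma}

We deduce it from three lemmas. The first describes day $1$.

\begin{lemma}\label{lem:day1}
\begin{enumerate}[(a)]
\item $\E M_1=(1+o(1))\Delta\sqrt{8d/\pi}$, and $(M_1-\E M_1)/\sqrt n$ converges in law to a standard Gaussian.
\item For every input $\theta$,
\[
\E\|e_1^\theta\|=O(\delta_1)\qquad\text{and}\qquad\E\Bigl|e_1^\theta(+,+)+e_1^\theta(-,+)-\frac{M_1}{2n}\Bigr|=O(\eta\delta_1).
\]
\end{enumerate}
\end{lemma}

The second transfers the tree recursion to $G(n,p)$.

\begin{lemma}\label{lem:rec}
Let $t\ge1$, and assume $d\le n^{4/7}$ if $t\ge2$. For every input $\theta$ and every $\sigma\in\Omega_{t+1}$,
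\[
\E\bigl|\mu_{t+1}^\theta(\sigma)-\Psi_\sigma^\theta(\mu_t^\sigma)\bigr|=O(2^t\eta\,\delta_{t+1}).
\]
\end{lemma}

The third says that a vertex that has always been Red is not too unlikely to be nearly tied.

\begin{lemma}\label{lem:pivot}
Let $1\le t<T$, and let $\kappa$ be a probability measure on $\Omega_t$ with $\|\kappa-\nu_t^{\rr}\|\le1/(4K\sqrt d)$. Then $H=H(\kappa)$ satisfies
\[
\Pr\bigl(H_t=-1\text{ and }H_s\ge0\text{ for all }s<t\bigr)\ge\frac1{K\sqrt d}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dayT}]
With probability $1-o(1)$, the following hold for all $1\le t<T$, all inputs $\theta$ and all $\sigma\in\Omega_{t+1}$:
\begin{gather}
\mu_{t+1}^\theta(\sigma)=\Psi_\sigma^\theta(\mu_t^\sigma)\pm\eta^{1/2}\delta_{t+1},\label{eq:good1}\\
\|e_1^\theta\|\le K\delta_1,\qquad e_1^\theta(+,+)+e_1^\theta(-,+)=\frac{M_1}{2n}\pm\eta^{1/2}\delta_1,\qquad|M_1|\ge\frac{4n\delta_1}{K}.\label{eq:good2}
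\end{gather}
Indeed, \eqref{eq:good1} consists of $O(4^T)$ distinct conditions. Each fails with probability $O(2^T\eta^{1/2})$, by Lemma \ref{lem:rec}, \eqref{eq:sparse} and Markov's inequality. The first two parts of \eqref{eq:good2} follow likewise from Lemma \ref{lem:day1}(b). For the third, note that $n\delta_1=(\Delta\sqrt p+1)\sqrt n$. Along any subsequence on which $\Delta\sqrt p$ converges in $[0,\infty]$, Lemma \ref{lem:day1}(a) shows that $M_1/(n\delta_1)$ has a limit law with no atom at $0$, while $K\to\infty$.

The rest of the proof is deterministic. It uses the initial coloring only through $\|e_0^\theta\|\le2\delta_0$, so by exchanging the colors we may assume $M_1>0$.

\medskip\noindent\emph{Linearization.}
Fix $1\le t<T$, an input $\theta$ and $\sigma\in\Omega_{t+1}$. For $z\in[0,1]$ let $H^z:=H(\nu_t^\sigma+ze_t^\sigma)$. Subtract \eqref{eq:tree} from \eqref{eq:good1} and integrate the derivative in $z$, which is given by Lemma \ref{lem:poi}(a). This yields
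\begin{equation}\label{eq:lin}
e_{t+1}^\theta(\sigma)=\sqrt d\sum_{\tau\in\Omega_t}g(\tau)\,e_t^\sigma(\tau)\pm\eta^{1/2}\delta_{t+1},
\end{equation}
where
\[
g(\tau):=\frac{\sqrt d}2\int_0^1\E\bigl[f_\sigma(\theta+H^z+\tau)-f_\sigma(\theta+H^z)\bigr]\,\mathrm dz .
\]
By \eqref{eq:tie} and Lemma \ref{lem:anti}, $g(\tau)=O(t)$. Summing \eqref{eq:lin} over $\sigma$ and using induction, we get
\begin{equation}\label{eq:upper}
\|e_t^\theta\|\le K^t\delta_t\qquad\text{for all $1\le t\le T$ and all $\theta$}.
\end{equation}

Write $\tau=(\omega,\pm)$ with $\omega\in\Omega_{t-1}$. Then $e_t^\sigma(\omega,-)=e_{t-1}^\sigma(\omega)-e_t^\sigma(\omega,+)$. When we substitute this in \eqref{eq:lin}, the terms with $e_{t-1}^\sigma$ contribute $O(tK^{t-1}d^{-1/2})\delta_{t+1}$. This is less than $\eta^{1/2}\delta_{t+1}$, as $d^{-1/2}\le\eta^8$. So the normalized quantities $b_t^\theta(\tau):=\tau_te_t^\theta(\tau)/\delta_t$ satisfy
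\begin{equation}\label{eq:b}
b_{t+1}^\theta(\sigma)=\sum_{\omega\in\Omega_{t-1}}W(\omega)\,b_t^\sigma(\omega,+)\pm2\eta^{1/2},
\end{equation}
where $W(\omega):=\sigma_{t+1}\bigl(g(\omega,+)-g(\omega,-)\bigr)$. By the definition of $f_\sigma$,
\begin{equation}\label{eq:W}
W(\omega)=\frac{\sqrt d}2\int_0^1\Pr\Bigl(\bigl|\theta_t+H_t^z+\tfrac{\sigma_t}2\bigr|<1,\ \ \sigma_{s+1}\bigl(\theta_s+H_s^z+\omega_s+\tfrac{\sigma_s}2\bigr)>0\ \ \forall s<t\Bigr)\,\mathrm dz .
\end{equation}
In particular $0\le W(\omega)=O(1)$.

\medskip\noindent\emph{The all-Red coefficient.}
Suppose $\sigma=\rr$, $\omega=\rr$ and $\theta\in\{0,\rr\}$. Then the event in \eqref{eq:W} contains the event of Lemma \ref{lem:pivot}. By \eqref{eq:upper}, that lemma applies whenever $z\le1/(4K^{t+1}\delta_{t+1})$. Hence
\[
W(\rr)\ge w_t:=\frac1{2K}\Bigl(1\wedge\frac1{4K^{t+1}\delta_{t+1}}\Bigr).
\]
If $t+1<T$, then $\delta_{t+1}\le\delta_T/\sqrt d\le\eta^7$, so $w_t=1/(2K)$. Define $\beta_1:=1/K$ and $\beta_{t+1}:=w_t\beta_t/2$. This sequence decreases, and
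\begin{equation}\label{eq:beta}
\beta_T\ge\frac{K^{-3T}}{1\vee\delta_T}\ge\eta^{1/10+o(1)}.
\end{equation}
So every $\beta_t$ is much larger than $K^{T+1}\eta^{1/2}$.

\medskip\noindent\emph{Induction.}
We claim that for $2\le t\le T$,
\begin{equation}\label{eq:induct}
b_t^\theta(\tau)\ge-K^t\eta^{1/2}\ \text{ for all }\theta,\tau,\qquad\text{and}\qquad b_t^\theta(\rr)\ge\beta_t\ \text{ for }\theta\in\{0,\rr\}.
\end{equation}

For the base case, take $t=1$ in \eqref{eq:b}. The measure $\nu_1^\sigma+ze_1^\sigma$ gives mass $\frac14+o(1)$ to each of the four histories. The variables $(H_0^z+H_1^z)/2=N_{++}-N_{--}$ and $(H_0^z-H_1^z)/2=N_{+-}-N_{-+}$ are independent. So Lemma \ref{lem:anti} gives
\[
|W(+)-W(-)|\le\frac{\sqrt d}2\sup_z\Pr\bigl(|H_0^z|\le2,\ |H_1^z|\le2\bigr)=O(d^{-1/2}).
\]
By \eqref{eq:good2}, $|b_1^\sigma|\le K$ and $b_1^\sigma(+,+)+b_1^\sigma(-,+)\ge\beta_1$. Therefore $b_2^\theta(\sigma)\ge W(+)\beta_1-3\eta^{1/2}$, which gives both parts of \eqref{eq:induct} for day $2$.

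Now assume \eqref{eq:induct} for some $2\le t<T$. Each of the $2^t$ terms of the sum in \eqref{eq:b} is at least $-O(K^t\eta^{1/2})$, so $b_{t+1}^\theta(\sigma)\ge-K^{t+1}\eta^{1/2}$. If $\sigma=\rr$ and $\theta\in\{0,\rr\}$, the term $\omega=\rr$ is at least $w_t\beta_t$. Hence $b_{t+1}^\theta(\rr)\ge2\beta_{t+1}-K^{t+1}\eta^{1/2}\ge\beta_{t+1}$. This proves \eqref{eq:induct}.

Finally, \eqref{eq:lead}, \eqref{eq:induct} and \eqref{eq:beta} give
\[
\frac{M_T}n=\delta_T\sum_{\tau\in\Omega_T}b_T^0(\tau)\ge\delta_T\bigl(\beta_T-2^{T+1}K^T\eta^{1/2}\bigr)\ge\frac{\delta_T\wedge1}{2K^{3T}}.
\]
By the choice of $T$, we have $\sqrt d\,(\delta_T\wedge1)\ge\eta^{-1/10}$. The lemma now follows from \eqref{eq:small}.
\end{proof}

\subsection{Day $T+1$ and beyond}

The landslide is well understood \cite{BCOTT,CKLT,TVsparse}, and we include a short argument for completeness. Let $A$ be the adjacency matrix of $G$ and $J$ the all-ones matrix. With probability $1-o(1)$, the graph has the following two properties.
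\begin{itemize}
\item The operator norm of $A-pJ$ is at most $C\sqrt d$, for an absolute constant $C$. This holds for all $d\ge\log n$ by \cite[Theorem 5.2]{LR}.
\item Every degree is at least $cd$, for some $c=c(\lambda)>0$. Indeed, the Chernoff bound gives $\Pr(\Bin(n-1,p)\le cd)\le\exp\bigl(-(1-c\log(e/c)-o(1))d\bigr)$, which is $o(1/n)$ for small $c$.
\end{itemize}

Assume also the conclusion of Lemma \ref{lem:dayT}, say with $M_T>0$; the other case is symmetric. If $v\in B_{T+1}$, then $(A\ell_T)_v\le0$, so $((A-pJ)\ell_T)_v\le-pM_T$. Hence
\[
|B_{T+1}|\le\frac{C^2dn}{(pM_T)^2}\le C^2\eta^{1/10}n=o(n).
\]
Next, suppose $|B_t|\le cn/4$. Each $v\in B_{t+1}$ has at least $cd/2$ neighbors in $B_t$, so $((A-pJ)\one_{B_t})_v\ge cd/4$. Therefore
\[
|B_{t+1}|\le\frac{16C^2}{c^2d}|B_t|\le\frac{|B_t|}{\sqrt d}.
\]
So the side that leads on day $1$ wins by day $T+2\log_dn+2=O(\log_dn)$. It follows that $\Pr(\text{Red wins})=\Pr(M_1>0)+o(1)$, which equals $\Phi(\Delta\sqrt{8p/\pi})+o(1)$ by Lemma \ref{lem:day1}(a). This proves Theorem \ref{thm:main}.\qed

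\section{Proof of technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:day1}}

The central limit theorem in part (a) is due to Berkowitz and Devlin \cite{BD}. Their moment method is short when $p=o(1)$, so we give it in the form that we need. Write $S_v:=\sum_{u\in N(v)}\ell_0(u)$.

\begin{proof}[Proof of (a)]
Consider a coloring with advantage in $[-\Delta,\Delta]$, and turn one Blue vertex $w$ Red. The day $1$ color of $v\ne w$ changes exactly when $v$ is adjacent to $w$ and the rest of $S_v$ takes one of two values in $\{-1,0,1\}$. By Lemma \ref{lem:anti}, this has probability $(2+o(1))p/\sqrt{2\pi d}$. So $\E M_1$ increases by $(1+o(1))\sqrt{8d/\pi}$. It takes $2\Delta$ such steps to pass from advantage $-\Delta$ to $\Delta$, and $\E M_1$ is odd in the advantage. This gives the mean.

Let $Y_v:=\ell_1(v)-\E\ell_1(v)$, so $|Y_v|\le2$ and $\E Y_v^2=1-o(1)$. Fix $k$, on which constants may now depend, and expand $\E(\sum_vY_v)^k$. For a set $F$ of pairs, put $\chi_F:=\prod_{e\in F}(\one_{e\in G}-p)/\sqrt{p(1-p)}$. For distinct $v_1,\dots,v_m$, the variables $Y_{v_i}$ are independent given the graph induced on these vertices. Expanding their conditional moments in the orthonormal functions $\chi_F$ gives
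\[
\E\prod_iY_{v_i}^{a_i}=\sum_F\prod_i\E\bigl[Y_{v_i}^{a_i}\chi_{F_i}\bigr].
\]
Here $F$ runs over the graphs on $\{v_1,\dots,v_m\}$, and $F_i$ is the set of edges of $F$ at $v_i$.

Let $r_i:=|F_i|$. If $(a_i,r_i)=(1,0)$, the $i$th factor vanishes. If $r_i\ge1$, then by Lemma \ref{lem:anti} the pairs in $F_i$ affect the conditional mean of $Y_{v_i}^{a_i}$ by $O(d^{-1/2})$. So the factor is $O(p^{r_i/2}d^{-1/2})=O(n^{-1/2}p^{(r_i-1)/2})$. Counting the $n$ choices of $v_i$, the index $i$ contributes $O(n^{a_i/2})$, and it contributes $o(n^{a_i/2})$ unless $(a_i,r_i)$ is $(2,0)$ or $(1,1)$.

In the first case the factor is $1-o(1)$. In the second, with $F_i=\{v_iw\}$, it is $(\ell_0(w)\sqrt{2/\pi}+o(1))n^{-1/2}$ by Lemma \ref{lem:anti}. Since $\sum_w\ell_0(w)=o(n)$, the terms with $F\ne\emptyset$ sum to $o(n^{k/2})$. The remaining terms correspond to pairings of the $k$ factors. Thus the moments of $n^{-1/2}\sum_vY_v$ converge to those of a standard Gaussian.
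\end{proof}

\begin{proof}[Proof of (b)]
Let $P$ be the difference of two independent $\Poi(d/2)$ variables. It plays the role of $S_v$ on the tree. The variable $S_v$ is a difference of two independent binomials, each with $n/2\pm(\Delta+1)$ trials. By Lemma \ref{lem:poi}(b), each is within $O(p+\delta_1)$ of $\Poi(d/2)$ in total variation. Replace them one at a time, and use that the other term has atoms of size $O(d^{-1/2})$. Since $\delta_1\ge n^{-1/2}$, we get for every $j$
\begin{equation}\label{eq:local}
|\Pr(S_v=j)-\Pr(P=j)|=O\bigl((p+\delta_1)/\sqrt d\bigr)=O(\eta\delta_1).
\end{equation}

The same bound holds for the difference $S^\circ$ of two independent $\Bin(\lfloor n/2\rfloor,p)$ variables. Both $S^\circ$ and $P$ are symmetric, so $\Pr(S^\circ\ge j)=\Pr(P\ge j)\pm O(\eta\delta_1)$ for $|j|\le2$. We pass from $S^\circ$ to $S_v$ by adding or removing $O(\Delta+1)$ Bernoulli summands, each of which changes a tail probability by $O(p/\sqrt d)$. So $\Pr(S_v\ge j)=\Pr(P\ge j)\pm O(\delta_1)$ for $|j|\le2$. Each initial camp has relative size $\frac12\pm\delta_0$, and hence $\E e_1^\theta(\sigma)=O(\delta_1)$. By Lemma \ref{lem:var}, $\Var\, e_1^\theta(\sigma)\le1/n\le\delta_1^2$. This proves the first estimate.

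The expression inside the second estimate vanishes if $\theta=0$. If $\theta_0=\pm1$, the input changes the day $1$ color of $v$ exactly when $S_v=j(\ell_0(v))$, where $j(c):=-(\theta_0+c)/2$. So the expression equals
\[
\theta_0\Bigl(\frac1n\sum_v\one\{S_v=j(\ell_0(v))\}-\frac12\sum_{c=\pm1}\Pr(P=j(c))\Bigr).
\]
Its mean is $O(\eta\delta_1+\delta_0)=O(\eta\delta_1)$ by \eqref{eq:local}. Its variance is $O(n^{-1}d^{-1/2})=O(\eta^2\delta_1^2)$ by Lemmas \ref{lem:anti} and \ref{lem:var}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rec}}

Fix $t$, $\theta$ and $\sigma$ as in the lemma. Put
\[
\gamma:=d^{t-5/8}/n,\qquad\zeta:=(\gamma\sqrt d)^{1/2}.
\]
By \eqref{eq:delta}, each of $\zeta$, $p$, $n^{-1/2}$ and $\delta_0$ is at most $\eta\delta_{t+1}$.

Let $V_0:=\{v:\ell_0(v)=\sigma_0\}$, and let $I_v:=f_\sigma(\theta+\sum_{u\in N(v)}y_u)$ as in \eqref{eq:cavity}. Then $\mu_{t+1}^\theta(\sigma)=\frac1n\sum_{v\in V_0}I_v$. We compare $I_v$ with
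\[
\tI_v=\tI_v(G):=f_\sigma\bigl(\theta+S^v(G)\bigr),\qquad S^v(G):=\sum_{u\in N(v)}x_t(G-v,u,\sigma),
\]
in which each neighbor reacts to $v$ as if it were the only one. Given $G-v$, the vector $S^v(G)$ is a sum of fixed vectors with independent Bernoulli coefficients.

We use the following \emph{replacement bound} for such sums. Let $\xi_u$ be at least $n-2$ independent Bernoulli$(p)$ variables, and let $\tau_u\in\Omega_t$ be fixed. If we alter $m$ of the vectors $\tau_u$, then
\begin{equation}\label{eq:replace}
\Pr\Bigl(f_\sigma\bigl(\theta+\textstyle\sum_u\xi_u\tau_u\bigr)\text{ changes}\Bigr)=O\bigl(mtp/\sqrt d\bigr).
\end{equation}
To see this, alter them one at a time. By \eqref{eq:tie}, a change at $u$ requires that $\xi_u=1$ and that the sum of the other terms has a coordinate of size $O(1)$. Now apply Lemma \ref{lem:anti}. Adding one summand has the same cost as altering one.

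\subsubsection{Step 1: The spread of a perturbation}

A perturbation that reaches a given vertex within $t$ days must travel along a path. Counting paths bounds the probability of this by $O(d^t/n)$. We need to save slightly more than a factor $\sqrt d$, and the first two vertices of the path provide the saving.

\begin{claim}\label{claim:damage}
Let $t\ge2$ and $d\le n^{4/7}$. Let $G'$ be the subgraph of $G$ induced on a fixed set $V'$, and let $u\in V'$ receive a fixed input.
\begin{enumerate}[(a)]
\item Suppose $|V'|\ge n-2$. Let $U$ contain each vertex of $V'\setminus\{u\}$ with probability $p$, independently of the others and of $G'$. The probability that giving a fixed input to all of $U$ changes the history of $u$ through day $t$ is $O(\gamma)$.
\item Suppose $|V'|\ge n-1$ and fix $w\in V'\setminus\{u\}$. The probability that deleting $w$ changes the history of $u$ through day $t$ is $O(2^t\gamma)$.
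\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $s(z)\ge1$ be the first day on which the vertex $z$ has different colors in the two processes. If $s(z)$ is finite and $z\notin U$, then $z$ has a neighbor $z'$ with $s(z')<s(z)$. So if $s(u)\le t$, there is a path $u_1,\dots,u_k=u$ in $G'$ with
\[
u_1\in U,\qquad1\le s(u_1)<\dots<s(u_k)\le t.
\]
There are at most $n^{k-1}$ candidate sequences, and each is a path starting in $U$ with probability $p^k$. The values $k\le t-1$ therefore contribute $O(d^{t-1}/n)=O(\gamma)$.

Now fix a sequence with $k=t$, and condition on its being a path with $u_1\in U$. We must have $s(u_1)=1$ and $s(u_2)=2$. It suffices to show that this has conditional probability $O(d^{-5/8})$.

Let $\Sigma_0$ be the sum of the day $0$ colors over $N(u_1)$. Let $\Sigma_1$ be the sum of the day $1$ colors over $N(u_2)$, in the process without the input on $U$. If $s(u_1)=1$, then $|\Sigma_0|\le1$. On day $1$ the processes differ only on $U$, so $s(u_2)=2$ implies $|\Sigma_1|\le2D+3$, where $D:=|N(u_2)\cap U|$.

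Expose all pairs that do not contain $u_2$. This determines $\Sigma_0$, and $|\Sigma_0|\le1$ has probability $O(d^{-1/2})$. It also determines, for each $z\ne u_2$, the day $1$ color that $z$ has if it is adjacent to $u_2$. Thus $\Sigma_1$ is now a constant plus a signed sum of at least $n-5$ independent Bernoulli variables. By Lemma \ref{lem:anti}, $|\Sigma_1|\le2d^{3/8}+3$ has conditional probability $O(d^{-1/8})$. The conditional mean of $D$ is at most $2+np^2\le2+d^{1/4}$, so $D>d^{3/8}$ also has conditional probability $O(d^{-1/8})$. Together these bounds give $O(d^{-5/8})$.

(b) With probability $1-p$, the vertex $w$ is not adjacent to $u$. In that case its effect on $G'-w$ is to give its own history as an input to $N(w)\setminus\{u\}$. This set is independent of $G'-w$ and is distributed as $U$ in (a). A union bound over the $2^t$ possible histories of $w$ through day $t-1$ gives $p+O(2^t\gamma)=O(2^t\gamma)$.
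\end{proof}

\subsubsection{Step 2: Decoupling the neighbors}

\begin{claim}\label{claim:decouple}
$\Pr(I_v\ne\tI_v)=O(t\zeta)$.
\end{claim}

\begin{proof}
Let $Z$ count the $u\in N(v)$ with $y_u\ne x_t(G-v,u,\sigma)$. If $t=1$, then $Z=0$, because the day $1$ color of $u$ does not depend on inputs at other vertices.

Let $t\ge2$. Condition on $u\in N(v)$ and apply Claim \ref{claim:damage}(a) to $G-v$ with $U=N(v)\setminus\{u\}$. Summing over $u$ gives $\E Z=O(d\gamma)=O(\zeta^2\sqrt d)$. If $I_v\ne\tI_v$, then $Z\ge1$ and, by \eqref{eq:tie}, some coordinate of $S^v(G)$ has absolute value at most $2Z+1$. For any real $k>0$, Markov's inequality and Lemma \ref{lem:anti} give
\[
\Pr(I_v\ne\tI_v)\le\Pr(Z\ge k)+\Pr(I_v\ne\tI_v,\ 1\le Z<k)\le\frac{\E Z}k+O\Bigl(\frac{tk}{\sqrt d}\Bigr),
\]
where the second event is empty if $k\le1$. Take $k=\zeta\sqrt d$.
\end{proof}

\subsubsection{Step 3: The conditional mean}

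Let $\E_v$ denote expectation over the pairs containing $v$, with $G-v$ held fixed.

\begin{claim}\label{claim:mean}
$\E\bigl|\E_v\tI_v-2\Psi_\sigma^\theta(\mu_t^\sigma)\bigr|=O(2^t\eta\delta_{t+1})$.
\end{claim}

\begin{proof}
Let $(\xi_u)_{u\in V}$ be independent Bernoulli$(p)$ variables, independent of $G$. Then
\[
\E_v\tI_v=\E_\xi f_\sigma\Bigl(\theta+\sum_{u\ne v}\xi_u\,x_t(G-v,u,\sigma)\Bigr).
\]
We compare this with $F:=\E_\xi f_\sigma\bigl(\theta+\sum_{u\in V}\xi_u\,x_t(G,u,\sigma)\bigr)$. In $F$, the histories $\tau$ occur with independent $\Bin(n\mu_t^\sigma(\tau),p)$ multiplicities. So Lemma \ref{lem:poi}(b) gives $|F-2\Psi_\sigma^\theta(\mu_t^\sigma)|\le2^{t+1}p$.

Let $m$ count the $u\ne v$ with $x_t(G-v,u,\sigma)\ne x_t(G,u,\sigma)$. By \eqref{eq:replace}, $|\E_v\tI_v-F|=O((m+1)tp/\sqrt d)$.

If $t=1$, such a vertex $u$ is adjacent to $v$, and the initial colors of its other neighbors sum to $O(1)$. So $\E m=O(\sqrt d)$ and $\E|\E_v\tI_v-F|=O(p)$.

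If $t\ge2$, Claim \ref{claim:damage}(b) gives $\E m=O(2^t\gamma n)$, so $\E|\E_v\tI_v-F|=O(t2^t\zeta^2)$. This expectation is at most $1$, and hence at most its own square root, which is $O(2^t\zeta)$.
\end{proof}

\subsubsection{Step 4: The fluctuation}

Let $\mathcal D_v:=\mathrm{Id}-\E_v$. As in the Efron--Stein decomposition \cite{ES}, the operators $\mathcal D_v$ are commuting orthogonal projections on the square-integrable functions of $G$.

\begin{claim}\label{claim:fluct}
$\E\bigl(\frac1n\sum_{v\in V_0}\mathcal D_v\tI_v\bigr)^2=O(4^t\eta^2\delta_{t+1}^2)$.
\end{claim}

\begin{proof}
The diagonal terms contribute at most $1/n$. Fix $v\ne w$, and put
\[
X(G):=\tI_v(G)-\tI_v(G-w),\qquad Y(G):=\tI_w(G)-\tI_w(G-v).
\]
The operator $\mathcal D_w$ annihilates every function of $G-w$, and similarly for $v$. Hence
\begin{equation}\label{eq:cov}
c_{vw}:=\E\bigl[\mathcal D_v\tI_v\cdot\mathcal D_w\tI_w\bigr]=\E\bigl[\mathcal D_v\mathcal D_w\tI_v\cdot\mathcal D_v\mathcal D_w\tI_w\bigr]=\E\bigl[X\cdot\mathcal D_v\mathcal D_wY\bigr].
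\end{equation}
It suffices to show that $|c_{vw}|=O(4^t\eta^2\delta_{t+1}^2)$.

\medskip\noindent\emph{Case $t\ge2$.}
If $v$ and $w$ are not adjacent, $S^v(G-w)$ arises from $S^v(G)$ by replacing each $x_t(G-v,u,\sigma)$ with $x_t(G-v-w,u,\sigma)$. These vectors are determined by $G-v$. By Claim \ref{claim:damage}(b), the expected number of $u\in V\setminus\{v,w\}$ for which they differ is $O(2^t\gamma n)$. So \eqref{eq:replace} gives
\[
\E X^2\le p+O(t2^t\gamma\sqrt d)=O(t2^t\zeta^2).
\]
The same holds for $Y$, and the Cauchy--Schwarz inequality in \eqref{eq:cov} finishes this case.

\medskip\noindent\emph{Case $t=1$.}
Here we need to use that $v$ and $w$ must both be nearly tied. Let $G_0:=G-v-w$. Let $Q$ be the set of vertices of $G_0$ whose neighbors in $G_0$ have initial colors summing to at most $2$ in absolute value. By Lemmas \ref{lem:anti} and \ref{lem:var}, $\E|Q|=O(n/\sqrt d)$ and $\Var|Q|\le n$. Hence $\E|Q|^2=O(n^2/d)$ and $\Pr(|Q|>n/2)=O(1/n)$.

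For $u\in V(G_0)$, the histories $x_1(G-v,u,\sigma)$ and $x_1(G_0,u,\sigma)$ agree unless $u\in Q\cap N(w)$. Put
\[
Z(G):=\one\{vw\in G\}+|Q\cap N(v)\cap N(w)|.
\]
Then $\|S^v(G)-S^v(G-w)\|_\infty\le2Z(G)$. So $X(G)\ne0$ requires that $Z(G)\ge1$ and that some coordinate of $S^v(G-w)$ has absolute value at most $2Z(G)+1$. The same holds for $Y$, with $v$ and $w$ exchanged.

Expanding $\mathcal D_v\mathcal D_w$ writes \eqref{eq:cov} as a signed sum of four terms $\E[X(G)Y(G')]$. Here $G'$ is obtained from $G$ by resampling the pairs that meet a given subset of $\{v,w\}$. Condition on $G_0$, and on all pairs between $\{v,w\}$ and $Q\cup\{v,w\}$ in both graphs. This fixes $Z(G)$ and $Z(G')$. The vector $S^v(G-w)$ still depends on the pairs from $v$ to $V(G_0)\setminus Q$ in $G$. The vector $S^w(G'-v)$ still depends on the pairs from $w$ to $V(G_0)\setminus Q$ in $G'$. These two families are independent. If $|Q|\le n/2$, Lemma \ref{lem:anti} therefore bounds the conditional probability that $X(G)Y(G')\ne0$ by $O(Z(G)Z(G')/d)$.

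Given $G_0$, the variable $Z(G)$ is a sum of independent indicators with total mean $m=p+p^2|Q|$. So
\[
\E[Z(G)Z(G')]\le\E Z(G)^2\le\E(m+m^2)=O(p\sqrt d+p^2d).
\]
It follows that $|c_{vw}|=O(1/n+p/\sqrt d+p^2)=O(\eta^2p)$. Since $p\le\delta_2^2$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
Write $\Psi=\Psi_\sigma^\theta(\mu_t^\sigma)$. Then
\[
\mu_{t+1}^\theta(\sigma)-\Psi=\frac1n\sum_{v\in V_0}(I_v-\tI_v)+\frac1n\sum_{v\in V_0}(\E_v\tI_v-2\Psi)+\frac1n\sum_{v\in V_0}\mathcal D_v\tI_v+\Bigl(\frac{2|V_0|}n-1\Bigr)\Psi .
\]
By Claims \ref{claim:decouple}, \ref{claim:mean} and \ref{claim:fluct}, each of the first three terms has expected absolute value $O(2^t\eta\delta_{t+1})$. The last term is at most $\delta_0$ in absolute value.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pivot}}

This subsection concerns only the tree. An all-Red input shifts the mean of $H_s-H_t$, and the variance of this difference may be much smaller than $d$. The square root in the next claim keeps the shift within $O(2^t)$ standard deviations.

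\begin{claim}\label{claim:input}
For $1\le t\le T$ we have $\nu_t^0(\rr)\ge2^{-t-1}$ and
\[
|\nu_t^{\rr}(\sigma)-\nu_t^0(\sigma)|\le\sqrt{2^t\nu_t^0(\sigma)/d}\qquad\text{for all }\sigma\in\Omega_t.
\]
\end{claim}

\begin{proof}
Condition on the tree and use no input. The color of the root on any day is an odd increasing function of finitely many initial colors, so it is Red with probability $1/2$. Harris's inequality (Lemma \ref{lem:harris}) gives $\nu_s^0(\rr)\ge2^{-s-1}$ for every $s\ge0$.

By \eqref{eq:tree} and Lemma \ref{lem:anti}, an input changes the probability of a history in $\Omega_{t-1}$ by $O(t/\sqrt d)$. In view of \eqref{eq:small}, it follows that $m:=d\,\nu_{t-1}^\sigma(\rr)\ge2^{-t-1}d$. Let $H=H(\nu_{t-1}^\sigma)$. Adding $\rr$ to $H$ is the same as increasing $N_{\rr}\sim\Poi(m)$ by one. So \eqref{eq:tree}, Lemma \ref{lem:poi}(a) and the Cauchy--Schwarz inequality give
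\[
|\nu_t^{\rr}(\sigma)-\nu_t^0(\sigma)|=\frac12\Bigl|\E\Bigl[\Bigl(\frac{N_{\rr}}m-1\Bigr)f_\sigma(H)\Bigr]\Bigr|\le\frac12\sqrt{\frac{2\nu_t^0(\sigma)}m}\le\sqrt{\frac{2^t\nu_t^0(\sigma)}d}.\qedhere
\]
\end{proof}

For $t\ge1$, let $q_t:=\min_{s<t}\nu_t^0(\{\tau:\tau_s\ne\tau_t\})$.

\begin{claim}\label{claim:face}
Let $1\le t<T$. Suppose $q_t\ge(4K)^{-2}$, and let $\kappa$ be a probability measure on $\Omega_t$ with $\|\kappa-\nu_t^{\rr}\|\le\sqrt{q_t/d}$. Then for every integer $1\le j\le\sqrt{dq_t}$, the vector $H=H(\kappa)$ satisfies
\[
\Pr\bigl(H_t=-j\text{ and }H_s\ge0\text{ for all }s<t\bigr)\ge\frac1{K\sqrt d}.
\]
\end{claim}

\begin{proof}
We first make $H_t$ the smallest coordinate by a margin. We then use $N_{\rr}$, which moves all coordinates equally, to place $H_t$ at $-j$.

Fix $s<t$ and let $q:=\nu_t^0(\{\tau_s\ne\tau_t\})\ge q_t$. The two sets $E^\pm:=\{\tau:\tau_s=\pm1,\ \tau_t=\mp1\}$ have $2^{t-1}$ elements each, and $\nu_t^0(E^\pm)=q/2$ by symmetry. By Claim \ref{claim:input} and the Cauchy--Schwarz inequality,
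\[
|\kappa(E^\pm)-q/2|\le2^{t-1}\sqrt{q/d}+\sqrt{q_t/d}\le2^t\sqrt{q/d}.
\]
We have $H_s-H_t=2(P^+-P^-)$, where the $P^\pm:=\sum_{\tau\in E^\pm}N_\tau$ are independent Poisson variables whose means are within $2^t\sqrt{dq}$ of $dq/2$. By \eqref{eq:small}, $dq\ge d^{1-o(1)}$ and $2^t=d^{o(1)}$. Summing Lemma \ref{lem:poi}(c) over $\lfloor\sqrt{dq}\rfloor$ consecutive integers shows that each of the events $P^+\ge dq/2+\sqrt{dq}$ and $P^-\le dq/2$ has probability at least $\exp(-O(4^t))$. So the event $\mathcal A_s:=\{H_s-H_t\ge\sqrt{dq_t}\}$ also has probability at least $\exp(-O(4^t))$.

Since $\tau_s-\tau_t\in\{0,-2\tau_t\}$, every $\mathcal A_s$ is increasing in the independent variables $-\tau_tN_\tau$. By Harris's inequality, $\mathcal A:=\bigcap_{s<t}\mathcal A_s$ has probability at least $\exp(-O(t4^t))$. Let $Y:=H_t-N_{\rr}$. By Lemma \ref{lem:poi}(d), there is $z=O(\sqrt t\,2^t)$ such that the event
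\[
\mathcal A':=\mathcal A\cap\{|Y-\E Y|\le z\sqrt d\}
\]
has probability at least $\Pr(\mathcal A)/2$. Both $\mathcal A'$ and $Y$ are determined by $(N_\tau)_{\tau\ne\rr}$.

Claim \ref{claim:input} also gives $\|\kappa-\nu_t^0\|=O(2^t/\sqrt d)$. Hence $|\E H_t|=O(2^t\sqrt d)$ and $\E N_{\rr}\ge2^{-t-2}d$. On $\mathcal A'$, the integer $-j-Y$ is thus within
\[
j+|\E H_t|+z\sqrt d=O(\sqrt t\,2^t\sqrt d)
\]
of $\E N_{\rr}$. By Lemma \ref{lem:poi}(c), $N_{\rr}$ takes this value with conditional probability at least $d^{-1/2}\exp(-O(t8^t))$. When it does, $H_t=-j$ and $H_s\ge\sqrt{dq_t}-j\ge0$ for all $s<t$.

So the probability in the claim is at least $d^{-1/2}\exp(-O(t8^t))$. By \eqref{eq:small}, $t8^t=O(L^{0.74})=o(\log K)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pivot}]
We show by induction that $q_t\ge(4K)^{-2}$ for $1\le t\le T$. We have $q_1=\frac12-o(1)$. Suppose the bound holds for some $t<T$, and let $\sigma:=(+,\dots,+,-)\in\Omega_{t+1}$. Then $\nu_t^\sigma=\nu_t^{\rr}$, and $f_\sigma(h)=1$ exactly when $h_t\le-1$ and $h_s\ge0$ for all $s<t$. By \eqref{eq:tree} and Claim \ref{claim:face} with $\kappa=\nu_t^{\rr}$,
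\[
q_{t+1}\ge\nu_{t+1}^0(\sigma)\ge\frac{\lfloor\sqrt{dq_t}\rfloor}{2K\sqrt d}\ge\frac{\sqrt{q_t}}{4K}\ge(4K)^{-2}.
\]
The lemma is now the case $j=1$ of Claim \ref{claim:face}.
\end{proof}

\section{Preliminary bounds on binomial and Poisson variables}\label{sec:prelim}

Everything in this section is standard. Recall that $p\to0$ and $d\to\infty$.

\begin{lemma}\label{lem:anti}
Let $S=\sum_{i=1}^m\eps_i\xi_i$, where $m\ge n/3$, the signs $\eps_i$ are fixed, and the $\xi_i$ are independent Bernoulli$(p)$ variables. Then $\max_j\Pr(S=j)=O(d^{-1/2})$. The same holds for a difference of two independent Poisson variables whose means sum to at least $d/3$.

If moreover $m=n-O(1)$ and $\sum_i\eps_i=O(1/p)$, then $\Pr(S=j)=(1+o(1))/\sqrt{2\pi d}$ for bounded $j$.
\end{lemma}

\begin{proof}
In both cases we have a difference of two independent binomial or Poisson variables, one of which has mean at least $d/6$. Condition on the other one and use Stirling's formula. For the last statement, $S$ has mean $O(1)$ and variance $(1+o(1))d$. Apply the de Moivre--Laplace local limit theorem to the two binomials and convolve.
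\end{proof}

\begin{lemma}\label{lem:poi}
Let $N\sim\Poi(m)$ with $m>0$, and let $\TV$ denote total variation distance.
\begin{enumerate}[(a)]
\item For bounded $g$, we have $\E g(N+1)=\E[Ng(N)]/m$ and $\frac{\partial}{\partial m}\E g(N)=\E[g(N+1)-g(N)]$.
\item $\TV(\Bin(k,p),\Poi(kp))\le p$, and $\TV(\Poi(m),\Poi(m'))\le|m-m'|/\sqrt{m\wedge m'}$.
\item If $k$ is an integer with $|k-m|\le m/2$, then $\Pr(N=k)\ge\frac14m^{-1/2}\exp(-(k-m)^2/m)$.
\item If $Y$ is a difference of two independent Poisson variables whose means sum to at most $d$, then $\Pr(|Y-\E Y|\ge z\sqrt d)\le2e^{-z^2/4}$ for $0\le z\le\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the formula for $\Pr(N=k)$. The first bound in (b) is a case of \cite[Theorem 1]{BH}. The second follows from (a), since $\E|N/m-1|\le m^{-1/2}$. For (c), use $k!\le e\sqrt k\,(k/e)^k$ and $k\log(k/m)-k+m\le(k-m)^2/m$. For (d), use $\E e^{s(Y-\E Y)}\le e^{ds^2}$ for $|s|\le1$, with $s=\pm z/(2\sqrt d)$.
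\end{proof}

\begin{lemma}\label{lem:var}
For each vertex $v$ of a binomial random graph, let $Y_v$ be a function of the pairs containing $v$. Then $\Var\sum_vY_v\le2\sum_v\Var\,Y_v$.
\end{lemma}

\begin{proof}
Expand each $Y_v$ in the orthonormal functions $\chi_F$ from the proof of Lemma \ref{lem:day1}. A nonempty $F$ occurs for at most two vertices $v$, and $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\begin{lemma}[Harris's inequality \cite{Harris}]\label{lem:harris}
If the events $\mathcal A_1,\dots,\mathcal A_k$ are increasing in a finite family of independent real random variables, then $\Pr(\bigcap_i\mathcal A_i)\ge\prod_i\Pr(\mathcal A_i)$.
\end{lemma}

\end{document}
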